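# Continuity for Grušin operators with measurable coefficients: sharp thresholds beyond doubling and the Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study divergence-form operators whose measurable coefficients are comparable to those of $\Delta_x+\Delta_z+f(|x|)^2\Delta_y$, where $f$ may vanish to infinite order. Under a mild regularity hypothesis on $f$, we find necessary and sufficient conditions for all weak solutions to be continuous, in the Grušin case (no $z$) and in the Kusuoka–Stroock case ($x,z\in\mathbb R$). In particular, for every $\sigma>0$ an operator comparable to $\partial_x^2+\partial_z^2+e^{-2|x|^{-\sigma}}\partial_y^2$ has a bounded discontinuous solution, although this model is hypoelliptic for $\sigma<1$. When $x\in\mathbb R$ and there is no $z$, we prove a Harnack inequality whose constant does not depend on the order of vanishing. This also gives the sharp elliptic Harnack constant in the exceptional case of Robinson and Sikora.

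## 1. Introduction

Write points as $(x,z,y)\in\mathbb R^n\times\mathbb R^k\times\mathbb R^m$, with $n,m\ge1$ and $k\ge0$. Put $X=(x,z)$ and $d=n+k$. Let $f$ be positive, continuous and nondecreasing on $(0,r_*)$, and set
$$Du=(\nabla_Xu,\ f(|x|)\nabla_yu),\qquad t(r)=\int_0^rf .$$
Let $a$ be a measurable symmetric matrix field with $\Lambda^{-1}I\le a\le\Lambda I$. A *solution* in an open set $\Omega\subset\{|x|<r_*\}$ is a function with $u,Du\in L^2_{\rm loc}$ such that
$$\int aDu\cdot D\phi=0\qquad\text{for all }\phi\in C_c^\infty(\Omega).\tag{1.1}$$

Robinson and Sikora [RS] ask which properties of a Grušin model operator are shared by all comparable operators. For power weights they obtain Harnack inequalities and continuity from volume doubling and the Poincaré inequality. They also find an exceptional case in which the Poincaré inequality fails although the diffusion is ergodic. We address their question for the elliptic equation when doubling or the Poincaré inequality is lost.

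### Previous results

Finite-order degeneracy is classical [FL, FGW, RS]. If $f$ vanishes to infinite order, doubling fails.

For smooth $f$, Fediĭ [F] proved that $\partial_x^2+f^2\partial_y^2$ is always hypoelliptic. Kusuoka and Stroock [KuS] proved that $\partial_x^2+\partial_z^2+f^2\partial_y^2$ is hypoelliptic exactly when $r\log f(r)\to0$.

For measurable coefficients, the best results I know concern $n=m=1$. Let $f_{j,\sigma}(r)=r^{(\log^{(j)}(1/r))^\sigma}$, where $\log^{(j)}$ is the $j$-fold logarithm. Under structure conditions on $f$:

* Korobenko, Rios, Sawyer and Shen [KRSS1] proved local boundedness for $f=e^{-r^{-\sigma}}$ with $\sigma<1$. They showed that it fails for $\sigma>1$ when $k\ge1$.
* They proved continuity when $f\ge f_{3,\sigma}$ with $\sigma<1$. See [KRSS2] for inhomogeneous equations in the plane.
* Korobenko and Sawyer [KoS] proved continuity in the plane whenever $\log(1/f)$ is essentially doubling.

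In three or more dimensions, this left continuity undecided between $f_{3,1}$ and $e^{-1/r}$.

### New results

For $f\in C^1$, let
$$N(r)=rf'(r)/f(r)$$
be the order of vanishing at scale $r$. Our regularity hypothesis is:

**(H)** $N$ is nonincreasing, $N(0+)=\infty$, and $r^{\sigma_0}N(r)$ is nondecreasing for some $\sigma_0<1$.

It holds near $0$ for every $f_{j,\sigma}$ with $j\ge1$, and for $e^{-r^{-\sigma}}$ with $\sigma<1$. Call $f$ *irregular* if, for some $\Lambda$ and some $a$, equation (1.1) has a solution with no continuous representative.

**Theorem 1.** Assume (H) and $d\ge2$.

**(a)** If $k=0$, then $f$ is irregular if and only if, for some $\varepsilon>0$ and all small $r$,
$$N(r)\ge(\log(1/r))^{\varepsilon}.\tag{1.2}$$

**(b)** If $n=k=1$, then $f$ is irregular if and only if, for some $\varepsilon>0$ and all small $r$,
$$N(r)\ge(\log\log(1/r))^{1+\varepsilon}.\tag{1.3}$$

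**(c)** If $k\ge1$ and $d\ge3$, then (1.3) implies that $f$ is irregular. Conversely, irregularity implies $N(r)\ge\varepsilon\log\log(1/r)$ for some $\varepsilon>0$ and all small $r$.

The discontinuous solutions are bounded. Their construction uses only the monotonicity of $N$ and (1.2) or (1.3).

Thus, in the setting of [KRSS1] in $\mathbb R^3$, all solutions are continuous for $f_{2,\sigma}$ **if and only if** $\sigma\le1$. Continuity fails for $e^{-r^{-\sigma}}$ for **every** $\sigma>0$. Part (c) is not an exact characterization: on the scale $f_{j,\sigma}$ it leaves the single case $f_{2,1}$ open.

For $d=1$ there is no threshold. Assume only:

**(D)** $f(r')\le D_0f(r)$ whenever $t(r')\le2t(r)$.

If $f$ is log-concave, or if $N$ is nonincreasing, then $t/f$ is nondecreasing and (D) holds with $D_0=2$. So (D) allows arbitrarily fast vanishing. Put
$$\mathcal Q_r=\{|x|<r,\ |y|<t(r)\},\qquad \mathcal P(r)=rf(r)/t(r)\ge1 .$$

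**Theorem 2.** Let $n=1$ and $k=0$, and assume (D). There are $K,A,C,\alpha>0$, depending only on $m,\Lambda,D_0$, with the following properties.

**(i)** If $t(r')\ge Kt(r)$ and $u\ge0$ is a solution in $\mathcal Q_{r'}$, then $\sup_{\mathcal Q_r}u\le C\,\mathcal P(r)\inf_{\mathcal Q_r}u$. The order $\mathcal P(r)$ is sharp.

**(ii)** If $u\ge0$ is a solution in $\mathcal Q_{Ar}$, then $\sup_{\mathcal Q_r}u\le2\inf_{\mathcal Q_r}u$.

Consequently all solutions are continuous, and $\operatorname{osc}_{\mathcal Q_r}u\le C(r/r')^\alpha\operatorname{osc}_{\mathcal Q_{r'}}u$ for $r\le r'$.

**Corollary 3.** In the notation of [RS], let $H\sim H_\delta$ with $n=1$ and $\delta_1<1/2\le\delta_1'<1$. For a sufficiently large fixed $A$ and all $R\ge2$, the elliptic Harnack constant of the Riemannian balls $B(0;R)\subset B(0;AR)$ is at most
$$C\log R\quad\text{if }\delta_1'=\tfrac12,\qquad CR^{(2\delta_1'-1)/(1-\delta_1')}\quad\text{if }\delta_1'>\tfrac12 .$$
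Both orders are attained by $H_\delta$. If $\delta_1'=1/2$, every positive global solution of $Hu=0$ is constant.

### Methods

The positive results rest on a Harnack inequality on the wall $\{|x|=r\}$ which, at distances of order $r$, costs only a power of $N(r)$.

The counterexamples use a mixed radial–tangential coefficient as a drift. Guerra [G] used this mechanism, with unbounded ellipticity ratio, to disprove a conjecture of De Giorgi. Here the ellipticity ratio is fixed and the geometry amplifies the drift. Reaching (1.3) also requires a quasiregular boundary layer, built from a variant of the Beurling–Ahlfors extension [BA].

## 2. Preliminaries

Let $W=\{u:u,Du\in L^2\}$, and let $W_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W$. Mollifying first in $y$ and then in $X$ shows that compactly supported elements of $W$ lie in $W_0$. The usual chain and truncation rules follow. Suprema and infima are essential.

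For subsolutions $v\ge0$, solutions $u>0$ and Lipschitz cutoffs $\eta$, we have the Caccioppoli inequalities
$$\int|D(\eta v)|^2\le C\int v^2|D\eta|^2,\qquad \int\eta^2|D\log u|^2\le C\int|D\eta|^2.\tag{2.1}$$
If $w\in W$ vanishes for $|x|\ge r$, Hardy's inequality in a ball gives
$$\int\frac{w^2}{(r-|x|)^2}\le4\int|\nabla_xw|^2.\tag{2.2}$$

In Sections 3–6, $N$ is nonincreasing and $r$ is small. The function $\delta(r)=r/N(r)$ is increasing, and
$$f(r-s)\le f(r)e^{-s/\delta(r)}\quad(0\le s<r),\qquad t(r)\le\delta(r)f(r).\tag{2.3}$$

Under (H), we also have $N(2r)\ge N(r)/2$ and $\int_0^rN^\theta\le CrN(r)^\theta$ for $0\le\theta\le1$. The *cell* at a point $(X_0,y_0)$ with $|x_0|=r$ is
$$\{|X-X_0|<\delta(r),\ |y-y_0|<\delta(r)f(r)\}.$$
On bounded dilates of a cell, (H) gives $f\asymp f(r)$, so (1.1) rescales to a uniformly elliptic equation. Harnack's inequality and the local maximum principle [GT, Theorems 8.17 and 8.20] therefore hold there with uniform constants.

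## 3. Continuity below the thresholds

Assume (H), and put $V(s)=s^d(sf(s))^m$.

**Lemma 3.1.** If $w\in W$ has compact support and $|\{w\ne0\}|\le V(s)$, then $\int w^2\le Cs^2\int|Dw|^2$.

*Proof.* Tile space by products $E\times E_1$ of cubes of side $4s$ in $\mathbb R^d$ and side $sf(s)$ in $\mathbb R^m$. The set $E'=E\cap\{|x|\ge s\}$ fills at least half of $E$. Let $g(y)$ be the mean of $w(\cdot,y)$ over $E'$, and let $\bar g$ be the mean of $g$ over $E_1$. The Euclidean Poincaré inequality gives
$$\int_{E\times E_1}|w-g|^2\le Cs^2\int_{E\times E_1}|\nabla_Xw|^2,\qquad \int_{E\times E_1}|g-\bar g|^2\le Cs^2f(s)^2\int_{E'\times E_1}|\nabla_yw|^2.$$
Both right sides are at most $Cs^2\int_{E\times E_1}|Dw|^2$. Since $w$ vanishes on at least half of each tile, summation proves the claim. ∎

The next lemma is a De Giorgi iteration. In particular it gives local boundedness, which for $n=m=1$ is due to [KRSS1]. For $F>0$, let $\mathcal B(R)=\{|x|<R,\ |z|<R,\ |y|<FR\}$.

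**Lemma 3.2.** Let $v\ge0$ be a subsolution in $\mathcal B(2R)$, with $f(|x|)\le F$ wherever $v>0$. If $R\ge C_1sN(s)$, then
$$\sup_{\mathcal B(R)}v^2\le4V(s)^{-1}\int_{\mathcal B(2R)}v^2.$$

*Proof.* Normalize so that the right side equals $1$. Define $s_i$ by $V(s_i)=4^{-i}V(s)$. Then
$$\sum_{i\ge0}s_i\le s+\int_0^s\tau\,d\log V(\tau)=s+\int_0^s(d+m+mN)\le CsN(s).$$
Put $R_0=2R$, $R_{i+1}=R_i-Ms_i$, $\tau_i=1-2^{-i}$ and $I_i=\int_{\mathcal B(R_i)}(v-\tau_i)_+^2$.

Suppose $I_i\le16^{-i}V(s)/4$, which holds for $i=0$. Then
$$|\{v>\tau_{i+1}\}\cap\mathcal B(R_i)|\le4^{i+1}I_i\le V(s_i).$$
Apply Lemma 3.1 and (2.1) to $\eta(v-\tau_{i+1})_+$, where $\eta$ cuts off between $\mathcal B(R_{i+1})$ and $\mathcal B(R_i)$. This gives $I_{i+1}\le CM^{-2}I_i\le I_i/16$ for a large constant $M$. If $C_1$ is large, then $R_i\ge R$ for all $i$. Hence $v\le1$ on $\mathcal B(R)$. ∎

Write $Q(r,R)=\{|x|<r,\ |z|<R,\ |y|<Rf(r)\}$.

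**Lemma 3.3 (localization).** There are $C_0$ and $\alpha\in[0,1)$, with $\alpha>0$ if $n=k=1$, such that the following holds for
$$R=R(r)=C_0\,rN(r)^{1-\alpha}.$$
If $0\le v\le1$ is a subsolution in $Q(r,8R)$ that vanishes near $\{|x|=r\}$, then $v\le1/2$ on $Q(r,R)$.

*Proof.* Extend $v$ by zero to $|x|\ge r$. It remains a subsolution.

*The general case, with $\alpha=0$.* Take $F=f(r)$. By (2.1) and (2.2), there is a constant $M$ such that
$$\int_{\mathcal B(R')}v^2\le\tfrac12\int_{\mathcal B(R'+Mr)}v^2\qquad\text{whenever }R'+Mr\le8R.$$
Iterate this and apply Lemma 3.2 with $s=r$. For large $C_0$ we get
$$\sup_{\mathcal B(R)}v^2\le C(R/r)^{k+m}2^{-R/(Mr)}\le\tfrac14.$$

*The case $n=k=1$.* Let $\psi=(|z|+|y|/f(r))/(7R)$. We claim that, for $\rho\le r$ and $b\ge0$,
$$v\le\psi+b\ \text{ on }\{|x|\ge\rho\}\quad\Longrightarrow\quad v\le\psi+b+\frac{C\rho N(\rho)^{-\alpha}}R\ \text{ on }\{|x|\ge\rho-\delta(\rho)\}.\tag{3.1}$$

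Put $\delta=\delta(\rho)$ and $w=(v-\psi-b)_+$. This function has compact support and vanishes for $|x|\ge\rho$. Fix $(X_0,y_0)$ with $\rho-\delta\le|x_0|\le\rho$ and $\psi(X_0,y_0)\le1$. Set
$$\eta=\Big(1+\frac{|X-X_0|}\delta\Big)^{-\alpha}\exp\Big(-\frac{\alpha|z-z_0|}\rho-\frac{\alpha|y-y_0|}{\delta f(\rho)}\Big).$$
For $|x|<\rho$, (2.3) gives $f(|x|)/(\delta f(\rho))\le1/(\rho-|x|)$. Also $\rho-|x|\le\delta+|X-X_0|$. Hence $|D\eta|\le3\alpha\eta/(\rho-|x|)$.

Test the subsolution inequality with $\eta^2w$, and use $|D\psi|\le1/R$ and (2.2):
$$\int\frac{\eta^2w^2}{(\rho-|x|)^2}\le4\int|D(\eta w)|^2\le C\alpha^2\int\frac{\eta^2w^2}{(\rho-|x|)^2}+\frac C{R^2}\int_{|x|<\rho}\eta^2.$$
Fix $\alpha\in(0,1/2)$ so small that the first term on the right can be absorbed. Since $d=2$,
$$\int_{|x|<\rho}\eta^2\le C\rho^2N(\rho)^{-2\alpha}(\delta f(\rho))^m.$$
The cell at $(X_0,y_0)$ has volume comparable to $\delta^2(\delta f(\rho))^m$. So the mean of $w^2$ over it is at most $C\rho^2N(\rho)^{-2\alpha}/R^2$. Apply the local maximum principle to $v-\psi-b$. The source term $aD\psi$ contributes at most $C\delta/R$, and (3.1) follows.

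Now iterate (3.1), starting from $\rho_0=r$ and $b=0$, with $\rho_{i+1}=\rho_i-\delta(\rho_i)\to0$. The total increment is
$$\frac CR\sum_i\delta(\rho_i)N(\rho_i)^{1-\alpha}\le\frac CR\int_0^rN^{1-\alpha}\le\frac C{C_0}.$$
Since $\psi\le2/7$ on $Q(r,R)$, a large $C_0$ finishes the proof. ∎

**Lemma 3.4 (Harnack inequality on the wall).** Let $R=R(r)$, and let $u>0$ be a solution in $Q(2r,9R)$. On the set
$$\Gamma=\{|x|=r,\ |z|\le8R,\ |y|\le8Rf(r)\}$$
we have $\max u\le\mathcal H(r)\min u$, where
$$\mathcal H(r)=N(r)^C\quad\text{if }k=0,\qquad\mathcal H(r)=\exp\big(CN(r)^{1-\alpha}\big)\quad\text{if }k\ge1.$$

*Proof.* Write $N=N(r)$, and put
$$r'=r+12\delta(r)\log N\le\tfrac32r,\qquad\delta'=\delta(r'),\qquad Y=\delta'f(r').$$
Then $f(r')\ge N^3f(r)$, so $Y\ge rN^2f(r)\ge16Rf(r)$. Moving radially outward, we join any point of $\Gamma$ by $O(\log N)$ cells to a point $(X,0)$ with $|x|=r'$ and $|z|\le8R$. It remains to compare two such points.

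Let $\phi(y)$ be a cutoff supported in $|y|<Y$, equal to $1$ on $|y|<Y/2$, with $|\nabla\phi|\le C/Y$. Define
$$g(X)=\int\phi^2\log u(X,y)\,dy\Big/\int\phi^2\,dy.$$
For $|x_0|\le r'$ and $|z_0|\le8R$, put $\varrho=\delta'+r'-|x_0|$. Let $B$ be the ball in $\mathbb R^d$ with centre $X_0$ and radius $\varrho/4$. On $2B$, (2.3) gives
$$f(|x|)\le Cf(r')e^{-c\varrho/\delta'}\le CY/\varrho.$$
So the product $\eta$ of $\phi$ with a cutoff for $B\subset2B$ satisfies $|D\eta|\le C/\varrho$. By (2.1) and Jensen's inequality, the mean of $|\nabla g|^2$ over $B$ is at most $C\varrho^{-2}$. Thus the mean oscillation of $g$ on each such ball is at most $C$.

Join the two points by a path that goes radially to $\{x=0\}$, moves along that set, and goes radially out again. Along this path,
$$\int\frac{ds}\varrho\le C\log N+\frac{CR}r,$$
and the last term is absent if $k=0$. Hence there is a chain of that many balls $B$, consecutive ones overlapping in a fixed proportion. Along the chain, the mean of $g$ changes by at most $C$ per step. At each end, Harnack's inequality in a cell shows that this mean is within $C$ of $\log u(X,0)$. ∎

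**Proof of the necessary conditions in Theorem 1.** Put $Q_r=Q(r,R(r))$. By (H), these boxes shrink to the origin, and $Q(2r,9R(r))\subset Q_{Ar}$ for a fixed $A$.

Solutions are locally bounded by Lemma 3.2. Suppose $0<u<1$ in $Q_{Ar}$. Replacing $u$ by $1-u$ if necessary, we may assume $u\ge1/2$ somewhere on $\Gamma$. Lemma 3.4 then gives $u>\tau:=1/(4\mathcal H(r))$ on $\Gamma$. Lemma 3.3, applied to $(1-u/\tau)_+$, gives $u\ge\tau/2$ on $Q_r$. Therefore every solution satisfies
$$\operatorname{osc}_{Q_r}u\le\Big(1-\frac1{8\mathcal H(r)}\Big)\operatorname{osc}_{Q_{Ar}}u.$$

The same holds at every point of $\{x=0\}$, and solutions are continuous off that set. So a discontinuous solution can exist only if $\sum_j1/\mathcal H(A^{-j})<\infty$. The terms are monotone, so this forces $\mathcal H(r)\ge\log(1/r)$ for all small $r$. This inequality gives (1.2) in case (a), (1.3) in case (b), and the stated bound in case (c). ∎

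## 4. A criterion for discontinuity

Call a pair of vectors $(p,q)$ *$K$-elliptic* if $|p|^2+|q|^2\le K\,p\cdot q$. If $p\ne0$, the matrix
$$a=\frac{q\otimes q}{p\cdot q}+I-\frac{p\otimes p}{|p|^2}\tag{4.1}$$
is then symmetric, satisfies $ap=q$, and has ellipticity bounded in terms of $K$. If $p=0$ we take $a=I$. So, to construct an equation, it suffices to prescribe a function and its flux.

Let $\mathcal U$ be a relatively open subset of
$$\mathcal W=\{(\rho,X):0<\rho<r_0,\ |x|\le\rho\}.$$
Let $h\ge0$ be $C^2$ on $\mathcal U$, and let $\mathbf j:\mathcal U\to\mathbb R^d$ be locally Lipschitz. The *wall* is the part of $\mathcal U$ where $|x|=\rho$. There we write
$$e=(x/|x|,0),\qquad\nabla_T=\nabla-e\,\partial_e,\qquad U(X)=h(|x|,X),\qquad G(X)=|\nabla_Xh|(|x|,X).$$

**Proposition 4.1.** Suppose $N$ is nonincreasing and $N(0+)=\infty$. Suppose that, for some $K,\kappa>0$, the following hold.

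* **(B1)** The pair $(\nabla_Xh,\mathbf j)$ is $K$-elliptic, and $\operatorname{div}_X\mathbf j\le0$.
* **(B2)** $f(|x|)\,|\partial_\rho h|\le Kf(\rho)\,|\nabla_Xh|$.
* **(B3)** On the wall, $K|\nabla_TU|+\mathbf j\cdot e-\kappa\,\partial_eU\ge G/K>0$.
* **(B4)** On the wall, $\delta(|x|)\,(|\nabla^2U|+|\nabla G|)=o(G)$ uniformly as $|x|\to0$.
* **(B5)** The set $\{h\le1\}$ is relatively closed in $\mathcal W$, and lies in $\{X_*>0\}$ for one coordinate $X_*$ of $X$. Moreover $U(X^i)\le1/2$ along some sequence $X^i\to0$.

Then some equation (1.1) has a bounded solution that is essentially discontinuous at the origin.

*Proof.* We may decrease $r_0$.

**Step 1: a supersolution.** Put $\rho(X,y)=\max\{|x|,t^{-1}(|y|)\}$, and work on the open set where $(\rho(X,y),X)\in\mathcal U$. Below, $t,f,\delta$ are evaluated at $|x|$, and $\hat y=y/|y|$. Let $S=\{|y|<t\}$. For a small $\gamma>0$ define
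$$\tilde h=\begin{cases}h(\rho(X,y),X)&\text{off }S,\\ U+\gamma G\,(t-|y|)/f&\text{in }S.\end{cases}$$
This function is locally Lipschitz, and $\tilde h\ge h(\rho,X)$. Define its flux by $q=(\mathbf j,0)$ off $S$ and $q=(\Sigma,\Upsilon)$ in $S$, where
$$\Sigma=\big(\kappa\,\partial_eU-K|\nabla_TU|\big)e+K_1\nabla_TU,\qquad\Upsilon=-K_2\gamma G\Big(\hat y+\frac yt\Big).$$

We first check ellipticity. Off $S$,
$$D\tilde h=\Big(\nabla_Xh,\ \frac{f(|x|)}{f(\rho)}\,\partial_\rho h\ \hat y\Big),$$
so $(D\tilde h,q)$ is uniformly elliptic by (B1) and (B2).

In $S$ we have $D\tilde h=(\nabla U+E,\,-\gamma G\hat y)$, where
$$E=\gamma\,\frac{t-|y|}f\,\nabla G+\gamma G\Big(1-\frac{t-|y|}{\delta f}\Big)e.$$
By (2.3) and (B4), $|E|\le2\gamma G$. The choice $K_1=K^2/(2\kappa)+\kappa/2$ gives $\Sigma\cdot\nabla U\ge\frac\kappa2|\nabla U|^2$. Hence
$$D\tilde h\cdot q\ge\tfrac\kappa2|\nabla U|^2-C\gamma G|\nabla U|+K_2\gamma^2G^2\ge c\,(|\nabla U|^2+\gamma^2G^2)$$
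for a large $K_2$ independent of $\gamma$. So the pair is uniformly elliptic in $S$ too. Fix $\gamma=1/(2KK_2)$, and define $a$ by (4.1).

It remains to show that $\mathbf J=(q_X,fq_y)$ has nonpositive distributional divergence. Off $S$ this is (B1).

In $S$, (B2) gives $|\nabla U|\le(K+1)G$, and $\operatorname{div}_y\hat y\ge0$ as a distribution. So by (2.3) and (B4),
$$\operatorname{div}\mathbf J\le C\Big(|\nabla^2U|+\frac{|\nabla U|}{|x|}\Big)-K_2\gamma G\,\frac ft\le\big(o(1)-K_2\gamma\big)\frac G\delta\le0.$$

On $\partial S$, the inward normal is a positive multiple of $(fe,-\hat y)$. So the singular part of the divergence has the sign of
$$\Sigma\cdot e-\mathbf j\cdot e+2K_2\gamma G,$$
which is nonpositive by (B3). Thus $\tilde h$ is a supersolution.

**Step 2: a solution.** By (B5), the function $v=(1-\tilde h)_+$, extended by zero, is a subsolution on $\{0<\rho<r_0\}$. It takes values in $[0,1]$ and vanishes for $X_*\le0$. Keep $a$ in $\{X_*>0\}$, set it equal to $I$ where it is undefined there, and extend it to $\{X_*<0\}$ by reflection.

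The set $\{\rho=0\}=\{x=0,\ y=0\}$ is removable. Indeed, it has cutoffs $\eta_r$ supported in $\{|x|<r,\ |y|<rf(r)\}$ for which, locally,
$$\int|D\eta_r|^2\le Cr^{n+m-2}f(r)^m\to0.$$
With (2.1), this shows that $v\in W_{\rm loc}$ and that $v$ is a subsolution across this set.

Let $\Omega$ be a small box centred at the origin, and let $\check v$ be the reflection of $v$. By Lax–Milgram there is a unique solution $u\in v-\check v+W_0(\Omega)$. It is odd in $X_*$, and $|u|\le1$. Approximation by odd test functions shows that $u-v\in W_0(\Omega\cap\{X_*>0\})$. The comparison principle gives $u\ge v$ on this half-box.

At the points $(X^i,y^i)$ with $|y^i|=t(|x^i|)$, the function $v$ is continuous and at least $1/2$. These points tend to the origin. So in every neighbourhood of the origin, $\sup u\ge1/2$ and $\inf u\le-1/2$. ∎

Conditions (B1)–(B4) are unchanged if $h$ and $\mathbf j$ are multiplied by the same positive constant.

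## 5. The counterexample under (1.2)

Let $d\ge2$ and assume (1.2). Put $\nu(\rho)=(\log(1/\rho))^{-\varepsilon/2}$, and fix $p\ge2$ with $(p-1)\varepsilon>2$. Let $e_1$ be the direction of $x_1$. Define
$$\xi=\frac X\rho-(1+\nu)e_1,\qquad\mathcal U=\{|\xi|<\tfrac12\},\qquad h=|\xi|^p+M\int_\rho^{r_0}\nu(s)^{p-1}\frac{ds}s,$$
with $M$ chosen below. The integral stays bounded as $\rho\to0$.

Write $\omega=\xi/|\xi|$ and $\mu=-\omega\cdot e_1$. Since $|x|\le\rho$, we have $|\xi|\ge\nu$ and $\mu>0$. With $\nabla_{\mathbb S}$ the gradient on the unit sphere, set
$$\mathbf j=\frac{p|\xi|^{p-1}}\rho\Big(\omega+2(p+d)\,\nabla_{\mathbb S}\log(1+\mu)\Big).$$

**(B1).** We have $\nabla_Xh=p|\xi|^{p-1}\omega/\rho$. The spherical gradient is bounded and orthogonal to $\omega$, so the pair is elliptic. Since $d\ge2$,
$$\Delta_{\mathbb S}\log(1+\mu)=-\frac{1+(d-2)\mu}{1+\mu}\le-\frac12 .$$
Therefore $\operatorname{div}_X\mathbf j\le p|\xi|^{p-2}\rho^{-2}\big((p+d-2)-(p+d)\big)<0$.

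**(B2).** This follows from $|\partial_\rho\xi|\le C/\rho$ and $\nu\le|\xi|$.

**(B3).** Take $\kappa=1$. On the wall, $G=p|\xi|^{p-1}/\rho$ and
$$\mathbf j\cdot e-\partial_eU\ge-C_2G+M\nu^{p-1}/\rho,$$
with $C_2$ independent of $M$. Choose $M$ so that the right side is at least $G$ whenever $|\xi|\le2\nu$.

On the wall we also have
$$\xi\cdot e=-\nu+(1+\nu)(1-e\cdot e_1)\in[-\nu,\ |\xi|^2/2].$$
If $|\xi|\ge2\nu$, this gives $|\omega\cdot e|\le1/2$, and hence $|\nabla_TU|\ge G/2$. So (B3) holds for $K\ge2C_2+2$.

**(B4).** Direct differentiation gives $|\nabla^2U|+|\nabla G|\le C|\xi|^{p-2}\rho^{-2}\le CG/(\nu\rho)$. By (1.2), $\delta/(\nu\rho)=1/(N\nu)\le\nu\to0$.

**(B5).** We check this for $4^ph$, with $X_*=x_1$. The set $\{4^ph\le1\}$ lies in $\{|\xi|\le1/4\}$, so it is relatively closed and has $x_1>0$. If $r_0$ is small, then $4^pU(\rho e_1)\le1/2$ for every $\rho<r_0$.

Proposition 4.1 now completes the proof of Theorem 1(a). ∎

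## 6. The counterexample under (1.3)

### 6.1. A quasiregular boundary layer

Write $\zeta=z+is$, and let $J_Z$ denote the Jacobian of a planar map $Z$. The map below is the identity above height $KL$. It stretches the whole boundary line by a factor of nearly $L$, and the stretched line never points straight up.

**Lemma 6.1.** For each $\tau\in(0,1)$ there is $K$ such that, for every $L=3^J$ with $J\ge1$, there is a smooth map $Z:\{s\ge0\}\to\mathbb C$ with the following properties.

1. $|\nabla Z|^2\le KJ_Z$ and $|\nabla^2Z|\le K|\nabla Z|$.
2. $Z(\zeta)=\zeta$ for $s\ge KL$, and $|Z(\zeta)-\zeta|\le KL\log L$ everywhere.
3. $K^{-1}\le|\nabla Z|\le KL$ everywhere, and $|\nabla Z|\ge K^{-1}L^{1-\tau}$ for $s\le1$.
4. The angle between $\partial_zZ$ and $i$ is at least $1/7$.

*Proof.* Constants in this proof depend on $\tau$ but not on $J$.

*A doubling measure.* Choose $q\in(0,1/3)$ so small that
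$$1\le\Theta:=2q^{1/6}+(1-2q)^{1/6}\le3^{\tau/2}.$$
Let $\mu$ be the $1$-periodic measure with $\mu[0,1)=1$ in which every triadic interval gives its three children the proportions $q,\ 1-2q,\ q$. The two outer weights are equal, so adjacent triadic intervals of the same length have mass ratio at most $1/q$. Hence $\mu$ is doubling. Put $\varphi(z)=\int_0^zd\mu$ and $\mu_{z,s}=\mu[z-s,z+s]$.

*Its extension.* Take a smooth even function $\chi$, positive on $(-2,2)$ and zero elsewhere, with $\int\chi=\int u^2\chi(u)\,du=1$. Define
$$B(z+is)=\int\varphi(z+su)\,(1+iu)\,\chi(u)\,du .$$
Then $B_z=m_0+im_1$ and $B_s=m_1+im_2$, where
$$m_l=\frac1s\int\Big(\frac{z'-z}s\Big)^l\chi\Big(\frac{z'-z}s\Big)\,d\mu(z').$$
The Jacobian $m_0m_2-m_1^2$ is $m_0^2$ times a variance, and doubling bounds this variance from below. Doubling therefore gives
$$J_B\asymp|\nabla B|^2\asymp\frac{\mu_{z,s}^2}{s^2},\qquad|\nabla^2B|\le\frac{C\mu_{z,s}}{s^2},\qquad\operatorname{Im}B\asymp\mu_{z,s},\qquad|B-\varphi(z)|\le C\mu_{z,s}.\tag{6.1}$$
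Also $|\arg B_z|\le\arctan2$. Since $\varphi(z)-z$ is bounded, $B-\zeta$ is bounded and has gradient $O(1/s)$.

*A Herglotz function.* For each triadic interval $I$ of length $1/L$, place the mass $\Theta^{-J}\mu(I)^{1/6}$ at the image under $\varphi$ of its midpoint. Call the resulting periodic measure $\varpi$. It has mass $1$ per period. If $I$ is triadic of length $3^{-j}$ with $0\le j\le J$, then $\varpi(\varphi(I))=\Theta^{-j}\mu(I)^{1/6}$. Hence
$$|I|^{\tau/2}\mu(I)^{1/6}\le\varpi(\varphi(I))\le\mu(I)^{1/6}.\tag{6.2}$$
With $T=\tan(5\pi/12)$, define on the upper half-plane
$$H(w)=iT+\int_{[0,1)}i\cot\big(\pi(w-u)\big)\,d\varpi(u).$$
Its real part is the Poisson integral of $\varpi$, so it is positive. Moreover $H\to1+iT$ exponentially as $\operatorname{Im}w\to\infty$, uniformly in $J$.

Let $w=B(z+is)$ and $v=\operatorname{Im}w$, with $1/L\le s\le1$. We claim that
$$c\,s^{\tau/2}v^{-5/6}\le|H(w)|\le Cv^{-5/6}.\tag{6.3}$$

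For the lower bound, take a triadic interval $I\ni z$ with $|I|\asymp s$ and $1/L\le|I|\le1$. By (6.1), $\mu(I)\asymp v$, and $\varphi(I)$ lies within distance $Cv$ of $w$. Hence $\operatorname{Re}H(w)\ge c\,\varpi(\varphi(I))/v$, and (6.2) applies.

For the upper bound, let $v\le v'\le C$. The preimage under $\varphi$ of $\{u\in\mathbb R:|u-w|\le v'\}$ lies in an interval that contains $[z-s,z+s]$ and has $\mu$-mass at most $Cv'$. Cover this interval by boundedly many triadic intervals of comparable length, with lengths in $[1/L,1]$. Doubling and (6.2) give
$$\varpi\{u:|u-w|\le v'\}\le C(v')^{1/6}.$$
Now use $|\cot\pi(w-u)|\le C+C/|w-u|$ for $|u-\operatorname{Re}w|\le1/2$, and sum over dyadic values of $v'$. This proves (6.3).

*The map.* Let $\Psi$ be holomorphic with
$$\Psi'=-i\,\big(H/|1+iT|\big)^{6/5}.$$
By the choice of $T$, $\Psi'\to1$ exponentially as $\operatorname{Im}w\to\infty$. Normalize $\Psi$ so that $\Psi(w)-w\to0$ there, and put $Z_0=\Psi\circ B$.

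Then $|\nabla Z_0|^2\le CJ_{Z_0}$. The Schwarz–Pick bound $|H'|\le|H|/v$ and (6.1) give $|\nabla^2Z_0|\le C|\nabla Z_0|/s$. Also
$$|\arg(i\,\partial_zZ_0)|\le\tfrac{3\pi}5+\arctan2<\pi-\tfrac17 .$$
By (6.1) and (6.3),
$$cs^{\tau-1}\le|\nabla Z_0|\le C/s\qquad(1/L\le s\le1).$$
For $s\ge1$ we have $|\nabla Z_0|\asymp1$, $|Z_0-\zeta|\le C$ and $|\nabla(Z_0-\zeta)|\le C/s$. Integration in $s$ then gives $|Z_0-\zeta|\le C\log L$ for all $s\ge1/L$.

Let $\chi_1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $Z_1=\zeta+\chi_1(s/K_0)(Z_0-\zeta)$. For $s\ge K_0$ its differential is $I+O(1/K_0)$, and its second derivatives are bounded. For a large constant $K_0$, the map
$$Z(\zeta)=L\,Z_1\big((\zeta+i)/L\big)-i$$
has all four properties. ∎

### 6.2. The barrier

Let $k\ge1$ and assume (1.3). We write $z$ for $z_1$; nothing will depend on $z_2,\dots,z_k$.

Put $r_j=2^{-j}$ and $N_j=N(r_j)$. Choose $\theta<1$ with $\theta(1+\varepsilon)>1$, so that
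$$\sum_je^{-N_j^\theta}<\infty.\tag{6.4}$$
Let $\tau=(1-\theta)/3$. We work on $\mathcal U=\{z>0\}$, for $\rho<r_{j_0}$ with $j_0$ large.

On the *stage* $r_{j+1}\le\rho\le r_j$, let $\ell=r_jN_j^{\tau-1}$. Let $Z$ be the map of Lemma 6.1 with $L\asymp N_j^{1-2\tau}$. Then
$$\delta(\rho)\le\ell N_j^{-\tau},\qquad\ell L\log L=o(r_j),\qquad L^{1-\tau}\ge cN_j^\theta.\tag{6.5}$$

Put $\lambda_l=1/(100r_l)$ and
$$\Phi(\rho,w)=\sum_{l\ge j_0}A_l(\rho)\,e^{-\lambda_lw}.$$
At $\rho=r_j$ the amplitudes are $A_l=e^{-N_l^\theta}$ for $l<j$, $A_j=1$, and $A_l=0$ for $l>j$. We also use a shift $b(\rho)\ge0$. As $\rho$ decreases through the three thirds of stage $j$, we make the following changes. Each uses a rescaled copy of one fixed smooth monotone function that is constant near its endpoints.

1. Raise $A_{j+1}$ from $0$ to $1$, and lower $b$ from $r_j$ to $0$.
2. Lower $\log A_j$ from $0$ to $-N_j^\theta$, keeping $b=0$.
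3. Raise $b$ from $0$ to $r_j$.

Define
$$w=\ell\,Z\Big(\frac{z+i(b+\rho-|x|)}\ell\Big)-i(b+\rho),\qquad F=h+ih^*=\Phi(\rho,w),$$
with $h$ and $h^*$ real.

By Lemma 6.1 and (6.5), $|w-(z-i|x|)|\le r_j$. Moreover $w=z-i|x|$ when $|x|\le\rho/2$, and also near both ends of each stage. In those regions
$$h=\sum_lA_l\,e^{-\lambda_lz}\cos(\lambda_l|x|).\tag{6.6}$$
In particular $h$ is smooth.

In stage $j$ only indices $l\le j+1$ occur, and $\lambda_l|\operatorname{Im}w|\le0.04$. Hence
$$|\arg(-\Phi_w)|\le0.04,\qquad|\Phi_w|\asymp\sum_l\lambda_lA_le^{-\lambda_lz},\qquad h\ge0.9\sum_lA_le^{-\lambda_lz}.\tag{6.7}$$
Let $P=N_j^\theta$ in the middle third, and $P=1$ otherwise. Since $z>0$, and $A_j=1$ while $A_{j+1}$ is changing, we obtain
$$|\partial_\rho^{\,p}\partial_w^{\,q}\Phi|\le C\,P^{p}\,r_j^{1-p-q}\,|\Phi_w|\qquad(1\le p+q\le2).\tag{6.8}$$

**(B1).** Fix $\rho$, and regard $F$ as a function of $(z,s)$ with $s=-|x|$. Let $e_z$ be the direction of $z$. Set
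$$\mathbf j_0=h_s^*\,e_z+h_z^*\,e,\qquad\mathbf j=\min\Big\{1,\Big(\frac\rho{2|x|}\Big)^{n-1}\Big\}\,\mathbf j_0 .$$
Then $\nabla_Xh\cdot\mathbf j_0=J_F$ and $|\nabla_Xh|^2+|\mathbf j_0|^2=|\nabla F|^2\le CJ_F$. So $(\nabla_Xh,\mathbf j)$ is uniformly elliptic, and
$$|\nabla_Xh|\asymp|\partial_zF|\asymp|\Phi_w|\,|\nabla Z|.\tag{6.9}$$

For $|x|>\rho/2$, the field $\mathbf j$ is a constant multiple of $|x|^{1-n}\mathbf j_0$, which is divergence-free. For $|x|<\rho/2$, we have $\mathbf j=\nabla_Xh$, and (6.6) gives $\Delta_Xh=(n-1)\,\partial_eh/|x|\le0$. The field is continuous across $|x|=\rho/2$. This proves (B1).

**(B2).** By (6.8), and since $|\nabla Z|\ge c$, we have $|\partial_\rho h|\le C|\Phi_w|\,(|\nabla Z|+P)$. So it suffices to show that
$$P\,f(|x|)/f(\rho)\le C|\nabla Z|.\tag{6.10}$$
Only the middle third needs attention, and there $b=0$. If $\rho-|x|\le\ell$, then $|\nabla Z|\ge cL^{1-\tau}\ge cP$. If $\rho-|x|>\ell$, then (2.3) and (6.5) give $f(|x|)/f(\rho)\le e^{-N_j^\tau}\le C/P$.

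**(B3).** On the wall,
$$h_z+i\,\mathbf j_0\cdot e=\partial_zF=\Phi_w\,\partial_zZ .$$
By (6.7) and property 4 of Lemma 6.1, this number makes an angle at least $1/7-0.04>0.1$ with $-i$. By (6.9) its modulus is comparable to $G$. Since $|\nabla_TU|=|h_z|$, it follows that
$$K|\nabla_TU|+\mathbf j\cdot e\ge cG$$
for large $K$. By (B2), $|\partial_eU|\le CG$. So (B3) holds with $\kappa$ small and $K$ large.

**(B4).** On the wall, the first derivatives of $w$ in $(\rho,X)$ are $O(|\nabla Z|)$, and the second derivatives are $O(|\nabla Z|/\ell)$. There (6.10) gives $P\le C|\nabla Z|$, and $|\nabla Z|\le CL\le r_j/\ell$. By (6.8), all second derivatives of $h$ are bounded by
$$C|\Phi_w|\Big(\frac{|\nabla Z|^2}{r_j}+\frac{|\nabla Z|}\ell\Big)\le\frac{CG}\ell .$$
Hence $\delta\,(|\nabla^2U|+|\nabla G|)\le CN_j^{-\tau}G$.

**(B5).** We check this for $2h$, with $X_*=z$. Throughout stage $j$, one of $A_j,A_{j+1}$ equals $1$. So (6.7) gives $2h>1$ for $0<z\le\rho$, and $\{2h\le1\}$ is relatively closed. At $\rho=|x|=r_j$ and $z=300r_j$, (6.6) and (6.4) give
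$$h\le\sum_{l\ge j_0}e^{-N_l^\theta}+e^{-3}\le\tfrac14$$
if $j_0$ is large.

Proposition 4.1 completes the proof of Theorem 1(b) and (c). ∎

## 7. Proof of Theorem 2 and Corollary 3

Use $t=\operatorname{sgn}(x)\,t(|x|)$ as a coordinate, and put $w(|t|)=f(|x|)$. The energy becomes
$$\mathcal E(u,v)=\int a\nabla u\cdot\nabla v\,d\mu,\qquad d\mu=w(|t|)\,dt\,dy .$$
The weight $w$ is nondecreasing, and $w(2t)\le D_0w(t)$. Write $B(T)=\{|t|<T,\ |y|<T\}$. After rescaling, $\mathcal Q_r=B(1)$, $w(1)=1$, and
$$\mathcal P:=\mathcal P(r)=\int_0^1\frac{dt}{w(t)}.$$

**Step 1: a mean value inequality.** For $0\le t_1<t_2$, monotonicity of $w$ and Cauchy–Schwarz give
$$\int_{t_1}^{t_2}|v-v(t_2)|^2\,w\,dt\le(t_2-t_1)^2\int_{t_1}^{t_2}|v'|^2\,w\,dt.\tag{7.1}$$
So on each half-space $\{\pm t\ge0\}$, the measure $\mu$ is doubling and satisfies the Poincaré inequality on cubes. These two properties imply a Sobolev–Poincaré inequality with exponent greater than $2$ [HK, Theorem 5.1].

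Adding the inequalities for the two half-spaces gives a Sobolev inequality for functions supported in $B(2)$. Moser iteration [SC, §2.2] then gives, for subsolutions $v\ge0$,
$$\sup_{B(1)}v\le C_p\|v\|_{L^p(B(2),\mu)}\qquad(p>0).\tag{7.2}$$

**Step 2: localization.** There is $K_0\ge2$ with the following property:

$(*)$ If $g\ge0$ is a supersolution in $\{|t|<2,\ |y|<K_0\}$, and $g\ge\tau$ where $3/4<|t|<5/4$, then $g\ge\tau/2$ on $B(1)$.

Indeed, $v=(1-g/\tau)_+1_{|t|<1}$ is a subsolution. By (7.1) and (2.1), there is a constant $M$ such that
$$\int_{|y|<R}v^2\,d\mu\le\tfrac12\int_{|y|<R+M}v^2\,d\mu .$$
Hence $\int_{B(2)}v^2\,d\mu\le CK_0^m2^{-K_0/M}$. For large $K_0$, (7.2) gives $v\le1/2$ on $B(1)$.

**Step 3: proof of (i).** Take $K=K_0+2$, and let $u>0$ be a solution in $B(K)$. By symmetry and normalization, assume
$$1=u(1,0)\ge u(-1,0)=:\beta .$$
The equation is uniformly elliptic on Whitney balls of $\{t\ne0\}$. Harnack chains give $u\le C|t|^{-C}$ on $B(2)$, so (7.2) with small $p$ yields $\sup_{B(1)}u\le C$. Harnack chains and $(*)$ yield $\inf_{B(1)}u\ge c\beta$. It remains to prove that $\beta\ge c/\mathcal P$.

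Let $\Omega'=\{|t|<2,\ |y|<K_0+1\}$ and $E=\{|t+1|\le1/4,\ |y|\le K_0\}$. Let $\psi$ minimize $\mathcal E$ among the functions in $W_0(\Omega')$ that are at least $1$ on $E$. Then $0\le\psi\le1$, $\psi$ is a supersolution, and $\mathcal E(\psi,\psi)\le C$. Applying $(*)$ to $u+\psi$, we find $c_1\in(0,1)$ such that
$$u+\psi\ge2c_1\ \text{ on }B(1),\qquad u(1,y)\ge c_1\ \text{ for }|y|<1 .$$

Let $\phi=\int_0^u(c_1-s)_+\,ds$. Then $\phi\ge0$, and $\phi\le\beta':=C\beta$ on $E$. For $\epsilon>0$, the function $(\psi+\epsilon(\beta'\psi-\phi))_+$ is an admissible competitor for $\psi$. Letting $\epsilon\to0$ gives
$$\mathcal E(\phi,\psi)\le\beta'\,\mathcal E(\psi,\psi)\le C\beta .$$
Testing the equation for $u$ with $\psi\,(c_1-u)_+$ gives
$$\mathcal E(\phi,\psi)=\int_{\{u<c_1\}}\psi\,a\nabla u\cdot\nabla u\,d\mu\ge c\int_{B(1)}|\nabla\min(u,c_1)|^2\,d\mu,$$
because $\psi\ge c_1$ on $B(1)\cap\{u<c_1\}$.

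If $\beta$ is smaller than a fixed constant, then $\min(u,c_1)$ changes by at least $c_1/2$ along each segment $(-1,1)\times\{y\}$ with $|y|<1$. By Cauchy–Schwarz, the last integral is then at least $c/\mathcal P$, so $\beta\ge c/\mathcal P$. Otherwise the same bound follows from $\mathcal P\ge1$.

For sharpness, take $a=I$, $u=x+r'$ and $t(r')=Kt(r)$. Since $r'-r\le Kt(r)/f(r)$,
$$\frac{\sup_{\mathcal Q_r}u}{\inf_{\mathcal Q_r}u}=\frac{r'+r}{r'-r}\ge\frac{2\mathcal P(r)}K .$$

**Step 4: proof of (ii).** Define $r_i$ by $t(r_i)=K^it(r)$ for $0\le i\le I$, where $I$ is the last index with $K^It(r)\le t(Ar)$. Monotonicity of $f$ gives
$$r_{i+1}/r_i\le1+K/\mathcal P(r_i),\qquad r_I\ge Ar/K .$$
Let $M_i$ and $m_i$ be the supremum and infimum of $u$ on $\mathcal Q_{r_i}$. Applying (i) to $u-m_{i+1}$ gives
$$m_i-m_{i+1}\ge\frac{M_0-m_0}{C\,\mathcal P(r_i)}\ge c\,(M_0-m_0)\log\frac{r_{i+1}}{r_i}.$$
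Summing over $i<I$, we get $m_0\ge c\,(M_0-m_0)\log(A/K)$. For large $A$ this proves (ii). The oscillation estimate follows by the usual iteration. Translation in $y$ gives continuity at every point of $\{x=0\}$. ∎

**Proof of Corollary 3.** Let $c_i(x_1)=|x_1|^{(2\delta_i,2\delta_i')}$ be the coefficients of $H_\delta$. The substitution $x=\int_0^{x_1}c_1^{-1}$, $y=x_2$ turns $Hu=0$ into (1.1) with $f=(c_1c_2)^{1/2}$. Here $t=\int_0^{x_1}(c_2/c_1)^{1/2}$, so (D) holds.

For large $x_1$ we have $t\asymp x_1^{1+\delta_2'-\delta_1'}$ and $\mathcal P\asymp x\,x_1^{2\delta_1'-1}$. Moreover $x\asymp\log x_1$ if $\delta_1'=1/2$, and $x\asymp1$ if $\delta_1'>1/2$. By [RS, §3], the box $\mathcal Q_x$ lies between two centred Riemannian balls with radii comparable to $R=x_1^{1-\delta_1'}$. Theorem 2(i) now gives the bounds and their sharpness.

If $\delta_1'=1/2$, the variable $x$ ranges over all of $\mathbb R$. Apply Theorem 2(ii) to $u-\inf u$ and let $r\to\infty$. This shows that $u$ is constant. ∎

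## References

[BA] A. Beurling, L. Ahlfors, *The boundary correspondence under quasiconformal mappings*, Acta Math. 96 (1956), 125–142.

[F] V. S. Fediĭ, *On a criterion for hypoellipticity*, Math. USSR-Sb. 14 (1971), 15–45.

[FGW] B. Franchi, C. E. Gutiérrez, R. L. Wheeden, *Weighted Sobolev–Poincaré inequalities for Grushin type operators*, Comm. Partial Differential Equations 19 (1994), 523–604.

[FL] B. Franchi, E. Lanconelli, *Hölder regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients*, Ann. Scuola Norm. Sup. Pisa 10 (1983), 523–541.

[G] A. Guerra, *On the sharp Hölder exponent in the De Giorgi–Nash–Moser theory*, arXiv:2606.28244.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HK] P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000), no. 688.

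[KoS] L. Korobenko, E. Sawyer, *Continuity of infinitely degenerate weak solutions via the trace method*, J. Funct. Anal. 281 (2021), 109170.

[KRSS1] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients*, Mem. Amer. Math. Soc. 269 (2021), no. 1311. See also arXiv:1608.01630 and arXiv:1703.00774.

[KRSS2] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Regularity for infinitely degenerate inhomogeneous elliptic equations, Part II: a lower half-Harnack inequality and continuity*, arXiv:1506.09203.

[KuS] S. Kusuoka, D. Stroock, *Applications of the Malliavin calculus, II*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1–76.

[RS] D. W. Robinson, A. Sikora, *The limitations of the Poincaré inequality*, arXiv:1305.6998.

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.
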